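\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref,enumerate}
\usepackage[textwidth=14cm,textheight=23cm]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cexp}{\mathbb{C}_{\exp}}
\newcommand{\ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ant}{\mathrm{ant}}
\DeclareMathOperator{\ecl}{ecl}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
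\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}

\title[Groups in Zilber's exponential fields]{Groups and fields interpretable in Zilber's exponential fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every connected group interpretable in an uncountable Zilber field is a subquotient of an algebraic group, modulo a countable central subgroup, and we determine the subgroups which occur. Uncountable simple groups are algebraic, and the only uncountable interpretable field is the ground field.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Zil05}, Zilber introduced a class of exponential fields with one model in each uncountable cardinality. The proof of categoricity was completed by Bays and Kirby \cite{BK13,BK18}. Fix an uncountable model $\B$. Categoricity suggests that, apart from its countable sets, $\B$ should be as tame as an algebraically closed field. In such a field every interpretable group is algebraic, and every infinite interpretable field is a copy of the ground field \cite{Poi01}. This paper proves the corresponding theorems for $\B$.

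\emph{Definable} means first-order definable with parameters, quotients being allowed. More generally, a set, quotient or map is \emph{invariant} if it is preserved by all automorphisms of $\B$ which fix some countable set pointwise. This covers interpretations in $L_{\omega_1,\omega}(Q)$, the natural logic for Zilber's class. An invariant group is \emph{connected} if it has no proper invariant subgroup of countable index.

\begin{theorem}\label{main}
Every invariant group $G$ has a connected invariant normal subgroup $G^0$ of countable index. There is an invariant isomorphism
\[G^0/C\cong S/N,\]
where $C$ is a countable central subgroup of $G^0$, $S$ is a connected definable subgroup of an algebraic group over $\B$, and $N$ is an invariant central subgroup of $S$. If $G$ is definable, then $G^0$, $C$, $N$ and the isomorphism can be taken definable.
\end{theorem}

The quotient by $N$ cannot be omitted (Example~\ref{example}). The groups $S$ can be listed completely. We attach a Lie algebra to each connected invariant group. For a connected algebraic group $H$, write $H_\ant$ for its anti-affine part, the least normal algebraic subgroup with affine quotient \cite{Bri17}.

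\begin{theorem}\label{subgroups}
Every connected invariant subgroup of an algebraic group is definable and is determined by its Lie algebra. A Lie subalgebra $\fs$ belongs to such a subgroup if and only if it contains $\Lie H_\ant$, where $H$ is the least algebraic subgroup with $\fs\subseteq\Lie H$. In particular, in a linear group every Lie subalgebra occurs.
\end{theorem}

\begin{cor}\label{consequences}
\begin{enumerate}[(i)]
\item Every uncountable invariant division ring is invariantly isomorphic to $\B$.
\item Every uncountable non-abelian invariant group with no proper non-trivial invariant normal subgroup is invariantly isomorphic to a simple algebraic group over $\B$.
\item The invariant homomorphisms $\ga\to\gm$ are the maps $z\mapsto e^{\lambda z}$. Every invariant homomorphism from $\ga$ to an abelian variety is zero.
\end{enumerate}
In (i) and (ii), the isomorphism is definable if the ring or group is.
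\end{cor}

We do not decide whether the complex exponential field $\Cexp$ is a Zilber field, or whether it is quasiminimal. Remark~\ref{final} explains what the results say about it.

The closest earlier work is that of Blossier, Martin-Pizarro and Wagner \cite{BMW15,BMW16} on groups in $\omega$-stable Hrushovski amalgams. For the green field they obtain a description by subquotients, which is the model for Theorem~\ref{main}. They work with first-order stability, whereas $\B$ defines the ring $\Z$. Groups in quasiminimal and related classes are studied in \cite{HLS05,HK16}, where the concern is to construct groups from the geometry. Our method uses Kirby's exponential differentials \cite{Kir10a} to build a logarithmic derivative, in the manner of Kolchin, on an abstract group. The use of the adjoint representation follows the o-minimal argument of Peterzil, Pillay and Starchenko \cite{PPS00}.

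Section~2 recalls what we need about $\B$. Section~3 adapts the usual theory of generic types and stabilisers. Section~4 constructs the Lie algebra, and section~5 proves Theorem~\ref{subgroups} and the corollary. Section~6 contains the proof of Theorem~\ref{main}.

\section{Zilber's exponential fields}

\subsection{The axioms}

The field $\B$ is algebraically closed of characteristic zero, with a surjective exponential map whose kernel is infinite cyclic. It has the Schanuel property and is strongly exponentially-algebraically closed. Its exponential algebraic closure $\ecl$ takes countable sets to countable sets. See \cite{BK13,BK18} for details. The subring $\Z$ is definable, as the set of multipliers of the kernel.

An element lies in $\ecl(A)$ if it is a coordinate of a non-singular solution of a square system of exponential polynomial equations over $A$, called a Khovanskii system. This operator is a pregeometry \cite{Kir10a}. The words \emph{closed}, \emph{independent}, \emph{basis} and \emph{dimension} refer to it when applied to subsets of $\B$. Throughout this section, $K$ is a countable closed set.

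\subsection{Automorphisms}

Tuples are \emph{conjugate over} $A$ if they lie in one orbit of $\Aut(\B/A)$. By excellence, conjugacy over $K$ is equality of quantifier-free types in the language of \cite{BK13}; see \cite[\S3]{Kir10b} and \cite{BHHKK}. This gives the following.

\begin{fact}\label{homogeneity}
Two finite tuples of the same length, each independent over $K$, are conjugate over $K$. Two finite tuples which are conjugate over every finite subset of $K$ are conjugate over $K$.
\end{fact}

In particular, a subset of $\B$ invariant over $K$ either lies in $K$ or contains $\B\smallsetminus K$. The next fact combines \cite[Theorems 1.2 and 1.3]{Kir10a} with \cite[Proposition 2 and Lemma 3]{BK13}.

\begin{fact}\label{kummer}
If $z\in\B^r$ is $\Q$-linearly independent over $K$, then
\[\td(z,e^z/K)\geqslant r+\dim(z/K).\]
Call $z$ \emph{strong} if equality holds. Every finite tuple $a$ lies in the $\Q$-span of $K$ and a strong tuple from $\ecl(Ka)$.

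Strong tuples $z,z'$ are conjugate over $K$ if $(z/m,e^{z/m})$ and $(z'/m,e^{z'/m})$ have the same locus over $K$ for each $m\geqslant1$. After replacing $z$ by $z/m_0$ for a suitable $m_0$, it suffices to check this for $m=1$.
\end{fact}

\subsection{Differentials}

Let $\Omega_K=\Omega(\B/K)$ be the space of K\"ahler differentials, and put $\eta(z)=de^z/e^z-dz$. For a closed $k\supseteq K$, let $\cN_K(k)$ be the $\B$-span of $\eta(k)$. Write $\cN_K=\cN_K(\B)$ and $\Xi_K=\Omega_K/\cN_K$. The group $\Aut(\B/K)$ acts semilinearly on these spaces. The forms $\eta(z)$ are closed, so there is an exterior derivative $d\colon\Xi_K\to\bigwedge^2\Xi_K$.

\begin{fact}\label{differentials}
\begin{enumerate}[(i)]
\item The elements $da_1,\dots,da_n$ are linearly independent in $\Xi_K$ if and only if $a_1,\dots,a_n$ are independent over $K$.
\item The map $a\otimes z\mapsto a\eta(z)$ is an isomorphism $\B\otimes_\Q(\B/K)\to\cN_K$.
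\end{enumerate}
\end{fact}

Part (i) is \cite[Theorem 1.1]{Kir10a}. Part (ii) is the main step of Ax's proof in \cite{Ax71}, and is also recorded in \cite{Kir10a}.

Let $b$ be a basis of a closed set $k$ over $K$. Differentiating Khovanskii systems and using (i), we get
\begin{equation}\label{split}
\B\otimes_k\Omega(k/K)=\langle db\rangle_\B\oplus\cN_K(k).
\end{equation}
By (ii) there is also an isomorphism
\begin{equation}\label{mixed}
(\Omega_K\wedge\cN_K)\big/\textstyle\bigwedge^2\cN_K\;\cong\;\Xi_K\otimes_\Q(\B/K),
\end{equation}
which sends $da\wedge\eta(z)$ to $da\otimes z$.

\begin{lemma}\label{constants}
Let $z_1,\dots,z_m$ be $\Q$-linearly independent over $K$. If $d\bigl(\sum a_j\eta(z_j)\bigr)\in\bigwedge^2\cN_K$, then every $a_j$ lies in $K$.
\end{lemma}
\begin{proof}
By \eqref{mixed}, $\sum da_j\otimes z_j=0$. So each $da_j$ vanishes in $\Xi_K$.
\end{proof}

\section{Connected groups}

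\subsection{Dimension}

A \emph{sort} is a quotient $Y/E$, where $Y\subseteq\B^m$ and the equivalence relation $E$ are invariant over a countable closed set $K_0$. A \emph{base} for the sort is a countable closed $K\supseteq K_0$ of infinite dimension over $K_0$. From now on $K$ is a base for all sorts under discussion, and all sets and maps under discussion are invariant over it. We enlarge $K$ when new ones are introduced.

For an element $e$ of a sort, let $K[e]$ be the set of elements of $\B$ with countable orbit under $\Aut(\B/K,e)$.

\begin{lemma}\label{representative}
The class $e$ has a representative $a$ with coordinates in $K[e]$. For any such $a$ we have $K[e]=\ecl(Ka)$.
\end{lemma}
\begin{proof}
Suppose $a_1,\dots,a_{i-1}$ have been chosen and extend to a representative $c$. Let $Z$ be the set of $i$th coordinates of representatives beginning with $a_1,\dots,a_{i-1}$. It is invariant over $\ecl(K_0c)$. So either it is countable, or it contains the complement of $\ecl(K_0c)$ and hence meets $K$. Choose $a_i\in Z$, taking $a_i\in K$ in the second case. Then $a_i$ has countable orbit over $K,e,a_1,\dots,a_{i-1}$. Thus the resulting tuple $a$ has countable orbit over $K,e$.

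For any such $a$, the conjugates of $\ecl(Ka)$ over $K,e$ have countable union, so $\ecl(Ka)\subseteq K[e]$. An element outside $\ecl(Ka)$ has uncountable orbit even over $\ecl(Ka)$.
\end{proof}

It follows that $K[e,f]=\ecl(K[e]\cup K[f])$, and that $L[e]=\ecl(L\cup K[e])$ for any base $L\supseteq K$. Define $\dim(e/K)$ to be the dimension of $K[e]$ over $K$. This is additive, and gives the usual notion of independence over $K$.

A \emph{type} over $K$ is an orbit of $\Aut(\B/K)$. By Fact~\ref{homogeneity}, each sort has only countably many types, and each type has a realisation independent from any given base $L$. So the maximum of $\dim(e/K)$ on an invariant set $X$ does not depend on $K$. We call it $\dim X$, and call the elements attaining it \emph{generic}. A set has dimension zero exactly when it is countable. By additivity, $\dim G=\dim S+\dim G/S$ for an invariant subgroup $S$ of a group $G$.

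\begin{lemma}\label{stationary}
Let $L\supseteq K$ be a base. If $e,e'$ are conjugate over $K$, and each is independent from $L$ over $K$, then they are conjugate over $L$.
\end{lemma}
\begin{proof}
By Lemma~\ref{representative} we may assume that $e,e'$ are tuples from $\B$. Choose a basis $b$ over $K$ among the coordinates of $e$. Applying an automorphism over $L$, we may assume that $e'$ has the same coordinates $b$.

Let $c$ be a finite tuple from $L$. Choose a finite-dimensional closed $K_1\subseteq K$ and a finite tuple $u$ from $L$, independent over $K$, with $e,e'\in\ecl(K_1b)$ and $c\in\ecl(K_1u)$. Since $K$ is infinite-dimensional, some automorphism $\rho$ over $\ecl(K_1b)$ sends $u$ into $K$. Then $\rho c\in K$, so the tuples $(e,c)$, $(e,\rho c)$, $(e',\rho c)$ and $(e',c)$ are all conjugate. Now apply Fact~\ref{homogeneity}.
\end{proof}

\subsection{The connected component}

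Let $G$ be an invariant group and $p$ a type in $G$ over $K$. Let $\Stab(p)$ be the set of $g\in G$ such that $gx\in p$ for $x\in p$ independent from $g$. By Lemma~\ref{stationary} the choice of $x$ does not matter, and $\Stab(p)$ is a subgroup.

\begin{prop}\label{component}
The group $G$ has a least invariant subgroup $G^0$ of countable index. It is normal and connected, and equals $\Stab(p)$ for each generic type $p$. A group is connected if and only if it has only one generic type.
\end{prop}
\begin{proof}
For a generic type $p$, let $gp$ be the type of $gx$, where $x\in p$ is independent from $g$. This defines an action of $G$ on the countable set of generic types. It is transitive, because for independent generics $x,y$ the element $yx^{-1}$ is independent from $x$. So $\Stab(p)$ has countable index.

Let $S$ be any invariant subgroup of countable index, and let $L\supseteq K$ be a base for $S\backslash G$. Each coset has dimension zero, so is fixed by $\Aut(\B/L)$. If $g\in\Stab(p)$ and $x\in p$ is independent from $L[g]$, then $x$ and $gx$ are conjugate over $L$. Hence $Sx=Sgx$ and $g\in S$. So $\Stab(p)$ is the least such subgroup, and the other assertions follow.
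\end{proof}

Products and invariant homomorphic images of connected groups are connected. In a connected group every element is a product of two generics. A countable normal subgroup of a connected group is central, since its elements have centralisers of countable index.

\begin{lemma}\label{algebraic}
A connected algebraic group $H$ is connected as an invariant group, and has its usual dimension.
\end{lemma}
\begin{proof}
Let $n$ be the algebraic dimension. We have $\dim(x/K)\leqslant\td(x/K)\leqslant n$ for $x\in H$, and the value $n$ is attained. Suppose $\dim(x/K)=n$, and let $z$ be a $\Q$-linear basis over $K$ for the affine coordinates of $x$. By Fact~\ref{kummer}, $e^z$ is algebraically independent over $K(z)$ and $z$ is strong. So all the loci in that fact are determined by $H$, and any two such $x$ are conjugate.
\end{proof}

\subsection{Definability}

A definable set $X\subseteq\B$ is uncountable if and only if $X+X=\B$. So the quantifier ``for uncountably many'' is first-order expressible. Iterating it on coordinate projections shows that dimension is definable in definable families of subsets of $\B^m$.

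\begin{lemma}\label{isolation}
Let $a$ be a tuple from $\B$ with $\dim(a/K)=n$. There is a $K$-definable set $D\ni a$ of dimension $n$, all of whose generic elements are conjugate to $a$ over $K$.
\end{lemma}
\begin{proof}
By Fact~\ref{kummer} we may replace $a$ by a strong tuple $z\in\B^r$ whose type, among strong tuples, is determined by the locus $U$ of $(z,e^z)$. Here $\dim U=r+n$. Some $n$ coordinates of $z$ form a basis over $K$, and Khovanskii systems witness that the others lie in their closure. So there is a $K$-definable $D_0\ni z$ of dimension $n$ such that $(z',e^{z'})\in U$ for all $z'\in D_0$. Let $D$ be the definable set of $z'\in D_0$ such that
\[\dim\{z''\in D_0\mid m\cdot z''=m\cdot z'\}<n\quad\text{for all non-zero }m\in\Z^r.\]
Since $m\cdot z\notin K$, additivity of dimension gives $z\in D$.

Suppose $z'\in D$ has dimension $n$. Then no $m\cdot z'$ lies in $K$, for otherwise the displayed set would be $K$-definable and contain $z'$. So $\td(z',e^{z'}/K)\geqslant r+n$. Therefore $z'$ is strong with locus $U$, and is conjugate to $z$.
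\end{proof}

\begin{prop}\label{definable}
A connected invariant subgroup $S$ of a definable group $G$ is definable.
\end{prop}
\begin{proof}
Let $p$ be the generic type of $S$, so that $S$ is the stabiliser of $p$ in $G$. Let $\pi\colon Y\to G$ be the quotient map. Take $x\in p$ and a representative $a$ in $K[x]$, and take $D\subseteq Y$ as in Lemma~\ref{isolation}, with $n=\dim S$. An element of $\pi(D)$ has dimension $n$ exactly when it lies in $p$. Hence $g\in S$ if and only if $\{a'\in D\mid g\pi(a')\in\pi(D)\}$ has dimension $n$.
\end{proof}

Applying this to graphs, we see that an invariant homomorphism from a connected definable group to a definable group is definable.

\section{The Lie algebra}

For an element $e$ of a sort, let $\Xi(e)$ be the span in $\Xi_K$ of the $da$ with $a\in K[e]$. By Fact~\ref{differentials}(i) it has linear dimension $\dim(e/K)$, and $da\in\Xi(e)$ only if $a\in K[e]$. We have $\Xi(e,f)=\Xi(e)+\Xi(f)$. If $e$ and $f$ are independent over $K[h]$, then $\Xi(e,h)\cap\Xi(f,h)=\Xi(h)$.

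Let $G$ be connected of dimension $n$, and put $\fg=\B^n$. A \emph{Maurer--Cartan form} for $G$ over $K$ consists of a map $\omega\colon G\to\fg\otimes\Xi_K$ and a homomorphism $\Ad\colon G\to\GL(\fg)$, both $\Aut(\B/K)$-equivariant, such that the entries of $\omega(g)$ span $\Xi(g)$ and
\begin{equation}\label{cocycle}
\omega(gh)=\omega(g)+\Ad(g)\omega(h).
\end{equation}
For $L\supseteq K$, the image of $\omega$ in $\Xi_L$ is such a form over $L$.

An algebraic group $H$ has the usual form $\tilde\omega_H(x)=dx\cdot x^{-1}\in\Lie H\otimes\Omega_K$. Its image $\omega_H$ in $\Xi_K$ is a Maurer--Cartan form in our sense.

\begin{prop}\label{existence}
Every connected invariant group has a Maurer--Cartan form over some base.
\end{prop}
\begin{proof}
Fix a generic $x$ and a basis $b$ of $L=K[x]$ over $K$. Let $y$ be generic over $L$, and put $u=x^{-1}y$. Then $\Xi(x)\oplus\Xi(u)=\Xi(y)\oplus\Xi(u)$. So there is a unique basis $\omega(y)$ of $\Xi(y)$ with $\omega(y)\equiv db$ modulo $\Xi(u)$. This assignment is $\Aut(\B/L)$-equivariant. We claim that
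\begin{equation}\label{right}
\omega(yh)\equiv\omega(y)\pmod{\Xi(h)}\qquad\text{if $y$ is generic over $L[h]$.}
\end{equation}
If $h$ is generic over $L$, then $u,y,h$ are independent, and the difference lies in $\Xi(u,h)\cap\Xi(y,h)=\Xi(h)$. For general $h$, take $k$ generic over $L[y,h]$ and apply this case to the pairs $(y,k)$ and $(yk,k^{-1}h)$. The difference then lies in $\Xi(k,h)\cap\Xi(y,h)=\Xi(h)$.

Pass to $\Xi_L$ and rename $L$ as $K$. For any $g\in G$ and any $y$ generic over $K[g]$, we can write uniquely
\[\omega(gy)=\alpha+A\,\omega(y),\qquad \alpha\in\Xi(g)^n,\quad A\in\GL_n(\B).\]
Let $y'$ be generic over $K[g,y]$, giving $\alpha'$ and $A'$, and put $h=y^{-1}y'$. By \eqref{right}, $\alpha+A\omega(y)\equiv\alpha'+A'\omega(y)$ modulo $\Xi(h)$. As $g,y,h$ are independent, $\alpha=\alpha'$ and $A=A'$. So $\alpha$ and $A$ depend only on $g$, and we call them $\omega(g)$ and $\Ad(g)$. For generic $g$ this agrees with the earlier $\omega(g)$, by \eqref{right}.

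Expanding $\omega(ghy)$ in two ways, with $y$ generic over $K[g,h]$, gives \eqref{cocycle} and shows that $\Ad$ is a homomorphism. Finally $\Xi(g)\oplus\Xi(y)=\Xi(gy,y)$ is spanned by the entries of $\omega(g)$ and $\omega(y)$. So the entries of $\omega(g)$ span $\Xi(g)$.
\end{proof}

\begin{lemma}\label{functor}
Let $f\colon G\to G'$ be an invariant homomorphism of connected groups. There is a unique linear map $Df\colon\fg\to\fg'$, defined over $K$, such that for all $g\in G$
\[\omega'(f(g))=Df\,\omega(g)\quad\text{and}\quad\Ad'(f(g))\,Df=Df\,\Ad(g).\]
Its rank is $\dim f(G)$, and it determines $f$.
\end{lemma}
\begin{proof}
For generic $y$, write $\omega'(f(y))=M(y)\omega(y)$. By equivariance $M(y)$ has entries in $K[y]$, and its rank is $\dim(f(y)/K)=\dim f(G)$. If $y,y'$ are independent generics, then reducing modulo $\Xi(y^{-1}y')$ and using \eqref{cocycle} gives $M(y)=M(y')$. So $M$ is a constant matrix $Df$ over $K$. For any $g$, take $y$ generic over $K[g]$ and expand $\omega'(f(gy))=Df\,\omega(gy)$. Its components in $\Xi(g)$ and $\Xi(y)$ give the two identities.

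Suppose $Df=Df_1$. For generic $y$, the element $c=f(y)^{-1}f_1(y)$ has $\omega'(c)=0$, so has dimension zero. Thus $c$ is the same for all generic $y$. Taking $y$ generic over $K[g]$ we get $f_1(g)f(y)c=f_1(gy)=f(g)f(y)c$, so $f_1=f$.
\end{proof}

In particular, any two Maurer--Cartan forms for $G$ agree up to a unique linear isomorphism. Put $\ad=D(\Ad)$ and $[X,Y]=\ad(X)Y$. Thus $d\Ad(g)=\ad(\omega(g))\Ad(g)$. For algebraic groups this is the usual bracket.

\begin{lemma}\label{bracket}
This bracket makes $\fg=\Lie G$ a Lie algebra, and each $Df$ is a Lie algebra homomorphism. The kernel of $\Ad$ is the centre of $G$.
\end{lemma}
\begin{proof}
Differentiating the second identity of Lemma~\ref{functor} at a generic $g$ gives $\ad'(Df\,X)\,Df=Df\,\ad(X)$. So $Df$ preserves brackets. Taking $f=\Ad$ gives $\ad[X,Y]=[\ad X,\ad Y]$. It remains to show that $[X,X]=0$.

For any $y$, write $\omega(y)$ in terms of $db$, where $b$ is a basis of $K[y]$. By equivariance the coefficients lie in $K[y]$, so $d\omega(y)\in\fg\otimes\bigwedge^2\Xi(y)$. For independent generics $g,h$, differentiating \eqref{cocycle} gives
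\[d\omega(gh)=d\omega(g)+\ad(\omega(g))\wedge\Ad(g)\omega(h)+\Ad(g)\,d\omega(h).\]
Choose linear functionals $\partial_1,\partial_2$ on $\Xi_K$, vanishing on $\Xi(h)$ and $\Xi(g)$ respectively, with $\partial_1\omega(g)=X=\Ad(g)\,\partial_2\omega(h)$. Both send $\omega(gh)$ to $X$, so they agree on $\Xi(gh)$. Evaluated on $(\partial_1,\partial_2)$, the left side is therefore $0$ and the right side is $[X,X]$.

Over $K[g]$ we have $\omega(g)=0$, so conjugation by $g$ has differential $\Ad(g)$. The last assertion follows from Lemma~\ref{functor}.
\end{proof}

If $S\leqslant G$ is a connected invariant subgroup, the differential of the inclusion identifies $\Lie S$ with a subalgebra of $\fg$. For $s\in S$ we have $\omega(s)\in\Lie S\otimes\Xi_K$, and $\Ad(s)$ preserves $\Lie S$.

\begin{lemma}\label{inclusion}
For connected invariant subgroups $S,S'$ of $G$, we have $S\subseteq S'$ if and only if $\Lie S\subseteq\Lie S'$.
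\end{lemma}
\begin{proof}
Suppose $\Lie S\subseteq\Lie S'$. Take $s$ generic in $S$, and $s'$ generic in $S'$ over $K[s]$. By \eqref{cocycle}, $\omega(s's)\in\Lie S'\otimes\Xi_K$. Hence
\[\dim(s's/K)\leqslant\dim S'=\dim(s's/K[s]),\]
and $s's$ is independent from $s$. The coset $S's$ is determined by either of them, so has dimension zero. Thus all generics of $S$ lie in one coset of $S'$, and $S\subseteq S'$. The converse is clear.
\end{proof}

\section{Subgroups of algebraic groups}

\begin{lemma}\label{linear}
Every Lie subalgebra $\fs$ of $\mathfrak{gl}_m(\B)$ is the Lie algebra of a connected invariant subgroup of $\GL_m(\B)$.
\end{lemma}
\begin{proof}
Take $\fs$ to be defined over $K$. The elements $s$ with $\Ad(s)\fs=\fs$ and $\omega(s)\in\fs\otimes\Xi_K$ form an invariant group of dimension at most $\dim\fs$. Let $S$ be its connected component.

For $X\in\fs$ with entries in $K$, define $\exp(tX)$ using the Jordan form of $X$ and the exponential map of $\B$. Then $\omega(\exp(tX))=X\,dt$, and $\Ad(\exp(tX))=\exp(t\ad X)$ preserves $\fs$. So $t\mapsto\exp(tX)$ is an invariant homomorphism from the connected group $\ga$ into $S$, with differential $X$. Hence $\fs\subseteq\Lie S$, and the dimensions force equality.
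\end{proof}

\begin{prop}\label{closure}
Let $S$ be a connected invariant subgroup of an algebraic group, with Zariski closure $H$. Then $S$ contains $[H,H]$ and $H_\ant$.
\end{prop}
\begin{proof}
The group $H$ is connected. Write $\fh=\Lie H$ and $\fs=\Lie S$. By density $\Ad(H)$ preserves $\fs$, so $\fs$ is an ideal. The representation of $S$ on $\fh/\fs$ therefore has zero differential, and is trivial by Lemma~\ref{functor}. By density again, $H$ acts trivially on $\fh/\fs$. So $[\fh,\fh]\subseteq\fs$, and $[H,H]\subseteq S$ by Lemmas~\ref{algebraic} and~\ref{inclusion}.

Let $\theta$ be a linear form on $\fh$, defined over $K$ and vanishing on $\fs$. It remains to show that $\theta$ vanishes on $\Lie H_\ant$. As $\theta$ is $\Ad$-invariant, it gives a closed bi-invariant form on $H$. For generic $s\in S$, the form $\theta\tilde\omega_H(s)$ maps to zero in $\Xi_K$. So it equals $\sum_{j=1}^m a_j\eta(z_j)$, with the $z_j$ linearly independent over $K$. By Lemma~\ref{constants}, $a_j\in K$.

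On $H'=H\times(\ga\times\gm)^m$, with coordinates $(u_j,v_j)$ on the last factors, consider the bi-invariant form
\[\theta'=\theta-\sum a_j(dv_j/v_j-du_j).\]
It restricts to zero on the locus $V$ of $(s,(z_j,e^{z_j})_j)$ over $K$. Let $R$ be the connected algebraic subgroup generated by $VV^{-1}$. The map $y\mapsto\theta'\tilde\omega_{H'}(y)$ is a homomorphism which vanishes at the Zariski-generic points of $V$. A Zariski-generic point of $R$ is a finite product of such points and their inverses. Hence $\theta'$ vanishes on $\Lie R$.

The projection of $R$ to $H$ contains all quotients of generics of $S$, so is the whole of $H$. Thus $R_0=R\cap H$ is normal in $H$, and $H/R_0$ is a quotient of $R/R_0$. The latter embeds in $(\ga\times\gm)^m$, so $H/R_0$ is affine. Therefore $H_\ant\subseteq R_0$, and $\theta$ vanishes on its Lie algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{subgroups}]
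The first sentence follows from Proposition~\ref{definable} and Lemma~\ref{inclusion}. By that lemma, the Zariski closure of $S$ is the least algebraic subgroup whose Lie algebra contains $\Lie S$. So the condition on $\fs$ is necessary, by Proposition~\ref{closure}.

Conversely, suppose $\Lie H_\ant\subseteq\fs\subseteq\Lie H$. By Lemmas~\ref{linear} and~\ref{inclusion}, the linear group $H/H_\ant$ has a connected invariant subgroup with Lie algebra $\fs/\Lie H_\ant$. The connected component of its preimage in $H$ has dimension $\dim\fs$. Its Lie algebra lies in $\fs$, so equals $\fs$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{consequences}]
(i) Let $F$ be the division ring, and let $\lambda_a$ be left multiplication by $a$. The connected component of $(F,+)$ is non-zero and is preserved by every $\lambda_a$, so it is $F$. Each $\lambda_a$ is an endomorphism invariant over $K[a]$. By Lemma~\ref{functor}, $a\mapsto D\lambda_a$ is an injective invariant ring homomorphism from $F$ to $M_n(\B)$, where $n=\dim F$. Its image is a connected subgroup of a vector group, so is a $\B$-linear subspace by Lemma~\ref{inclusion}. Thus the image is a finite-dimensional division algebra over the algebraically closed field $\B$, and consists of the scalars.

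(ii) Such a group is connected with trivial centre. So $\Ad$ embeds it in $\GL(\fg)$. If $H$ is the Zariski closure of the image, then $[H,H]$ is a non-trivial normal subgroup of the image by Proposition~\ref{closure}. Hence the image is $[H,H]$.

(iii) A homomorphism $\ga\to\gm$ is determined by its differential, and $z\mapsto e^{\lambda z}$ has differential $\lambda$. If $f$ is a homomorphism from $\ga$ to an abelian variety $A$, let $H$ be the Zariski closure of its graph. Then $H_\ant$ lies both in the graph and in $0\times A$, so is trivial. Thus $H$ is affine and $f=0$.

The final assertion follows from Proposition~\ref{definable}.
\end{proof}

\section{The structure theorem}

The adjoint representation accounts for a connected group modulo its centre. The centre is harder, because it may involve abelian varieties. It is controlled by the next proposition. When we enlarge $K$ to $L$, we replace forms by their images in $\Xi_L$.

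\begin{prop}\label{albanese}
Let $P$ be a connected invariant group. Let $\psi\colon P\to\Xi_K^r$ be an equivariant homomorphism such that the entries of $\psi(p)$ lie in $\Xi(p)$. After enlarging $K$, there are a connected commutative algebraic group $H$ and a linear map $\theta\colon\Lie H\to\B^r$, both over $K$, such that for every generic $p\in P$ there is $y\in H$ with $\psi(p)=\theta\omega_H(y)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main} assuming Proposition~\ref{albanese}]
By Propositions~\ref{component} and~\ref{definable} we may assume that $G$ is connected. By Ado's theorem and Lemma~\ref{linear}, there is a connected invariant $S_0\leqslant\GL_m(\B)$ whose Lie algebra is identified with $\fg=\Lie G$. The subgroups $\Ad(G)$ and $\Ad(S_0)$ of $\GL(\fg)$ are connected with Lie algebra $\ad\fg$, so they are equal. Hence the connected component $P$ of
\[\{(g,s)\in G\times S_0\mid\Ad(g)=\Ad(s)\}\]
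projects onto $G$. Put $\psi(g,s)=\omega(g)-\omega(s)$.

For $(g,s)\in P$, differentiating $\Ad(g)=\Ad(s)$ gives $\ad\omega(g)=\ad\omega(s)$. So $\psi$ takes values in $\fz\otimes\Xi_K$, where $\fz$ is the centre of $\fg$. The representation of $G$ on $\fz$ has zero differential, so is trivial. By \eqref{cocycle}, $\psi$ is therefore a homomorphism.

Take $H$ and $\theta$ from Proposition~\ref{albanese}. The invariant group
\[\{(g,s,y)\in P\times H\mid\psi(g,s)=\theta\omega_H(y)\}\]
projects onto a subgroup of $P$ containing all generics, hence onto $P$. So its connected component $T$ projects onto $P$, and hence onto $G$. Let $S$ be the projection of $T$ to $\GL_m(\B)\times H$, and put
\[C=\{g\mid(g,1,0)\in T\},\qquad N=\{(s,y)\mid(1,s,y)\in T\}.\]
Then $T$ induces an isomorphism $G/C\cong S/N$.

If $g\in C$ then $\omega(g)=0$. So $C$ is countable, and being normal it is central. If $(s,y)\in N$ then $\Ad(s)=1$, so $s$ is central in $S_0$. Thus $N$ is central in $S$. By Proposition~\ref{definable}, $S$ is definable. If $G$ is definable then so is $T$, and with it $C$, $N$ and the isomorphism.
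\end{proof}

To prove the proposition we lift $\psi(p)$ to a closed K\"ahler differential. A closed element of $\Xi_K$ has no evident closed lift, and here the group law is needed.

\begin{lemma}\label{triangle}
Let $V_1,V_2,V_3$ be subspaces of a vector space, any two of which meet in zero. If $\gamma_i\in\bigwedge^2V_i$ and $\gamma_1+\gamma_2+\gamma_3=0$, then each $\gamma_i$ is zero.
\end{lemma}
\begin{proof}
Any functional on $V_1$ extends to a functional $\lambda$ vanishing on $V_2$. Contraction gives $\iota_\lambda\gamma_1=-\iota_\lambda\gamma_3\in V_1\cap V_3=0$. So $\gamma_1=0$, and likewise for the others.
\end{proof}

\begin{lemma}\label{lift}
Let $\psi$ be as in Proposition~\ref{albanese}, with $r=1$. After enlarging $K$, for generic $p$ the form $\psi(p)$ is the image of a closed element of $\Omega(K[p]/K)$.
\end{lemma}
\begin{proof}
Take pairwise independent generics $p_1,p_2,p_3$ with $p_1p_2p_3=1$, and put $k_i=K[p_i]$. Any two of the $k_i$ meet in $K$. By equivariance, $\psi(p_i)$ has a lift $\alpha_i\in\Omega(k_i/K)$. Since $\sum\psi(p_i)=0$, we can write
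\begin{equation}\label{relation}
\alpha_1+\alpha_2+\alpha_3=\sum_j a_j\eta(z_j)
\end{equation}
with the $z_j$ linearly independent over $K$.

We first arrange that $d\alpha_i\in\bigwedge^2\cN_K$. The images of the $d\alpha_i$ in $\bigwedge^2\Xi(p_i)$ have sum zero, so vanish by Lemma~\ref{triangle}. By \eqref{split} and \eqref{mixed}, $d\alpha_i$ then has a class $\beta_i\in\Xi(p_i)\otimes_\Q(k_i/K)$. Differentiating \eqref{relation} gives
\[\beta_1+\beta_2+\beta_3=\sum_j da_j\otimes z_j.\]
Write $\beta_1=\sum_\ell\xi_\ell\otimes u_\ell$, where $\xi_\ell\in\Xi(p_1)$ and the $u_\ell\in k_1$ are linearly independent over $K$. They remain linearly independent over $k_3$. So there are $\Q$-linear maps $\lambda_\ell\colon\B\to\Q$ which vanish on $k_3$ and are dual to the $u_\ell$. Applying $\lambda_\ell$ to the second tensor factor gives
\[\xi_\ell\equiv dc_\ell\pmod{\Xi(p_2)},\qquad\text{where }c_\ell=\sum_j\lambda_\ell(z_j)a_j.\]
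In particular $dc_\ell\in\Xi(p_1,p_2)$, so $c_\ell\in K[p_1,p_2]$.

Put $L=k_2$. Then $p_1$ is generic over $L$, and
\[\alpha=\alpha_1-\sum_\ell c_\ell\,\eta(u_\ell)\in\Omega(L[p_1]/L)\]
is a lift of $\psi(p_1)\in\Xi_L$ with $d\alpha\in\bigwedge^2\cN_L$. All generics over $L$ are conjugate, so each has such a lift.

Rename $L$ as $K$, choose a new triple $p_1,p_2,p_3$, and use these lifts in \eqref{relation}. By Lemma~\ref{constants} the coefficients $a_j$ now lie in $K$. Hence $d\alpha_1+d\alpha_2+d\alpha_3=0$. By \eqref{split}, $d\alpha_i\in\bigwedge^2\cN_K(k_i)$. By Fact~\ref{differentials}(ii), any two of the spaces $\cN_K(k_i)$ meet in zero. So $d\alpha_i=0$ by Lemma~\ref{triangle}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{albanese}]
Taking products of the groups $H$, we may assume $r=1$. Let $p$ be generic, and let $\alpha$ be the closed lift given by Lemma~\ref{lift}. It is a closed regular form on a smooth affine variety $U$ over $K$ whose function field lies in $K[p]$.

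We use the classical fact that such a form is the pullback of an invariant form under a morphism from $U$ to a connected commutative algebraic group; see \cite{FW84}. Here is the reason. The semiabelian Albanese map $U\to A$ is an isomorphism on $H^1_{\mathrm{dR}}$. Every class in $H^1_{\mathrm{dR}}(A)$ is represented by an invariant form on the universal vector extension $A^\natural$. Since $U$ is affine, the Albanese map lifts to $A^\natural$. So $\alpha$ is the pullback of an invariant form plus an exact form $df$, and $f$ gives a morphism to $\ga$.

Thus $\alpha=\theta\tilde\omega_H(y)$ for some $y\in H=A^\natural\times\ga$ and some linear form $\theta$ over $K$. Passing to $\Xi_K$ gives $\psi(p)=\theta\omega_H(y)$. The other generics are conjugate to $p$.
\end{proof}

\begin{example}\label{example}
Let $U$ be the three-dimensional Heisenberg group, with centre $Z=\ga$. Let $J$ be the extension of an elliptic curve by $\gm$ given by a non-torsion point, so that $J=J_\ant$. Put
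\[N=\{(z,e^z)\}\subseteq Z\times\gm,\qquad G=(U\times J)/N.\]
We claim that no invariant homomorphism from $G$ to an algebraic group has countable kernel.

Let $f$ be an invariant homomorphism from $U\times J$ to an algebraic group, trivial on $N$. Let $H$ be the Zariski closure of its graph. By Proposition~\ref{closure}, the algebraic groups $[H,H]$ and $H_\ant$ lie in the graph. They project onto $Z$ and $J$ respectively, so $f$ is algebraic on $Z\times J$. Hence $f$ is trivial on the Zariski closure $Z\times\gm$ of $N$, whose image in $G$ is uncountable.
\end{example}

\begin{remark}\label{final}
The proofs use Zilber's axioms only through Facts~\ref{homogeneity}--\ref{differentials}, countability of closures and the definability of $\Z$. Suppose that $\Cexp$ is exponentially-algebraically closed. The proof of \cite[Theorem 1.5]{BK18} then gives these facts for $\Cexp$ with $\ecl(\emptyset)$ named, without Schanuel's conjecture. Under that hypothesis, which is open, all our results hold for $\Cexp$. In particular it would interpret no uncountable field other than $\mathbb C$.

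We do not know whether the countable subgroup $C$ in Theorem~\ref{main} can always be taken to be trivial. Differentials do not detect it, so a different argument would be needed.
\end{remark}

\begin{thebibliography}{BHHKK}

\bibitem[Ax71]{Ax71} J.~Ax. On Schanuel's conjectures. \emph{Ann. of Math.} 93 (1971), 252--268.

\bibitem[BHHKK]{BHHKK} M.~Bays, B.~Hart, T.~Hyttinen, M.~Kes\"al\"a and J.~Kirby. Quasiminimal structures and excellence. \emph{Bull. Lond. Math. Soc.} 46 (2014), 155--163.

\bibitem[BK13]{BK13} M.~Bays and J.~Kirby. Excellence and uncountable categoricity of Zilber's exponential fields. arXiv:1305.0493.

\bibitem[BK18]{BK18} M.~Bays and J.~Kirby. Pseudo-exponential maps, variants, and quasiminimality. \emph{Algebra Number Theory} 12 (2018), 493--549.

\bibitem[BMW15]{BMW15} T.~Blossier, A.~Martin-Pizarro and F.~O.~Wagner. G\'eom\'etries relatives. \emph{J. Eur. Math. Soc.} 17 (2015), 229--258.

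\bibitem[BMW16]{BMW16} T.~Blossier, A.~Martin-Pizarro and F.~O.~Wagner. \`A la recherche du tore perdu. \emph{J. Symb. Log.} 81 (2016), 1--31.

\bibitem[Bri17]{Bri17} M.~Brion. Some structure theorems for algebraic groups. In \emph{Algebraic groups: structure and actions}, Proc. Sympos. Pure Math. 94, AMS, 2017, 53--126.

\bibitem[FW84]{FW84} G.~Faltings and G.~W\"ustholz. Einbettungen kommutativer algebraischer Gruppen und einige ihrer Eigenschaften. \emph{J. Reine Angew. Math.} 354 (1984), 175--205.

\bibitem[HK16]{HK16} T.~Hyttinen and K.~Kangas. Quasiminimal structures, groups and Zariski-like geometries. \emph{Ann. Pure Appl. Logic} 167 (2016), 457--505.

\bibitem[HLS05]{HLS05} T.~Hyttinen, O.~Lessmann and S.~Shelah. Interpreting groups and fields in some nonelementary classes. \emph{J. Math. Log.} 5 (2005), 1--47.

\bibitem[Kir10a]{Kir10a} J.~Kirby. Exponential algebraicity in exponential fields. \emph{Bull. Lond. Math. Soc.} 42 (2010), 879--890.

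\bibitem[Kir10b]{Kir10b} J.~Kirby. On quasiminimal excellent classes. \emph{J. Symb. Log.} 75 (2010), 551--564.

\bibitem[PPS00]{PPS00} Y.~Peterzil, A.~Pillay and S.~Starchenko. Definably simple groups in o-minimal structures. \emph{Trans. Amer. Math. Soc.} 352 (2000), 4397--4419.

\bibitem[Poi01]{Poi01} B.~Poizat. \emph{Stable groups}. Math. Surveys Monogr. 87, AMS, 2001.

\bibitem[Zil05]{Zil05} B.~Zilber. Pseudo-exponentiation on algebraically closed fields of characteristic zero. \emph{Ann. Pure Appl. Logic} 132 (2005), 67--95.

\end{thebibliography}

\end{document}
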